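\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{ques}{Question}

\begin{document}

\title{Shadowing and the structure of h-expansive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study h-expansiveness under shadowing. First, we give an entropy criterion at one shadowable point and at a prescribed scale, and we remove chain transitivity from Kawaguchi's characterization of h-expansiveness. Second, we prove a converse to a theorem of Bowen: a map with the gluing orbit property is h-expansive exactly when its entropy is attained at a positive scale. Third, we describe all chain recurrent h-expansive homeomorphisms with shadowing as inverse limits. The chain transitive ones with s-limit shadowing are precisely the inverse limits of transitive Smale spaces under s-resolving maps, and on locally connected spaces they are expansive. An example shows that ordinary shadowing does not yield a representation by Smale spaces.
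\end{abstract}

\maketitle

\section{Introduction}

The {\em shadowing property} asks that approximate orbits be traced by true ones. Combined with expansiveness, it is the topological form of hyperbolicity (see \cite{AH}). Bowen's {\em h-expansiveness} \cite{B1} is much weaker than expansiveness: distinct orbits may stay close forever, provided that they produce no entropy. Artigue, Carvalho, Cordeiro, and Vieitez \cite{ACCV1,ACCV2} showed that the two notions agree in some situations where shadowing is present. Local relations between shadowing and entropy, based on shadowable points \cite{M} and entropy points \cite{YZ}, are studied in \cite{K1,K2,OR}.

Our starting point is the paper \cite{K1} of Kawaguchi. Its Theorem 1.1 determines when a shadowable point is an entropy point at a fixed scale. Its Theorem 1.4 characterizes h-expansiveness for chain transitive maps with shadowing. Its Example 4.1, an inverse limit of full shifts, is mixing, is h-expansive, and has s-limit shadowing, but is far from expansive. Below we extend the two theorems by a common argument, and then determine the structure of the systems that they single out. In particular, all examples of the kind found in \cite{K1} turn out to arise as inverse limits.

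We first fix the terminology. In what follows, $(X,d)$ is a compact metric space and $f\colon X\to X$ is continuous.

\begin{defi}
A {\em $\delta$-chain} of length $k\ge1$ is a sequence $\alpha=(x_i)_{i=0}^k$ with $d(f(x_i),x_{i+1})\le\delta$ for $i<k$. It is a {\em $\delta$-cycle at $p$} if $x_0=x_k=p$. For a second chain $\beta=(y_i)_{i=0}^k$, put $d(\alpha,\beta)=\max_i d(x_i,y_i)$. Write $x\to y$ if $\delta$-chains from $x$ to $y$ exist for all $\delta>0$, and set
\[
C(x)=\{x\}\cup\{y\colon x\to y\},\qquad CR(f)=\{x\colon x\to x\}.
\]
The map $f$ is {\em chain transitive} if $x\to y$ for all $x,y\in X$.
\end{defi}

\begin{defi}
An infinite $\delta$-chain $(x_i)_{i\ge0}$ is a {\em $\delta$-pseudo orbit}, and $z$ {\em $\gamma$-shadows} it if $d(f^i(z),x_i)\le\gamma$ for all $i$. The set $Sh(f)$ of {\em shadowable points} consists of those $x$ such that, for each $\gamma>0$ and some $\delta>0$, all $\delta$-pseudo orbits starting at $x$ are $\gamma$-shadowed. If $\delta$ can be chosen to work for all $x\in X$, then $f$ has {\em shadowing}.
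\end{defi}

Let $d_n(x,y)=\max_{0\le i<n}d(f^i(x),f^i(y))$. A set is {\em $(n,r)$-separated} if $d_n(x,y)>r$ for any two of its points, and $s_n(f,K,r)$ is the largest size of such a subset of $K$. As usual,
\[
h(f,K,r)=\limsup_{n\to\infty}\frac1n\log s_n(f,K,r),\qquad h(f,K)=\lim_{r\to0}h(f,K,r),
\]
and $h_{\rm top}(f)=h(f,X)$. The map $f$ is {\em h-expansive} if there is $\epsilon>0$ such that $h(f,\Phi_\epsilon(x))=0$ for all $x$, where
\[
\Phi_\epsilon(x)=\{y\colon d(f^i(x),f^i(y))\le\epsilon\text{ for all }i\ge0\}.
\]

\begin{defi}
Let $r,a>0$.
\begin{itemize}
\item A set $A$ is {\em $a$-thin} if $\operatorname{diam}f^i(A)\le a$ for all $i\ge0$.
\item $t_n(f,K,r,a)$ is the largest size of an $(n,r)$-separated subset of $K$ whose $d_n$-diameter is at most $a$.
\item $D_{r,a}(f)$ is the set of $p$ such that, for every $\delta>0$, there are $\delta$-cycles $\alpha,\beta$ at $p$, of equal length, with $r\le d(\alpha,\beta)\le a$.
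\end{itemize}
\end{defi}

Our first theorem concerns one point and one scale.

\begin{thm}
Let $x\in Sh(f)$ and $0<\epsilon\le\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] For some $r>0$ and $0<a<\epsilon$, each neighborhood of $x$ contains an $a$-thin set $A$ with $h(f,A,r)>0$.
\item[(2)] For some $r>0$ and $0<a<\epsilon$, there is no neighborhood $K$ of $x$ for which $t_n(f,K,r,a)$ is bounded by a polynomial in $n$.
\item[(3)] For some $r>0$ and $0<a<\epsilon$, the set $C(x)$ meets $D_{r,a}(f)$.
\end{itemize}
\end{thm}

\begin{rem}
For $\epsilon=\infty$, condition (1) is the condition $x\in\bigcup_{r>0}Ent_r(f)$ characterized in \cite[Theorem 1.1]{K1}. Theorem 1.1 extends the characterization to every scale $\epsilon$, and shows that the only alternative to exponential growth is polynomially bounded growth.
\end{rem}

A pair $(x,y)$ is {\em scrambled} if $d(f^i(x),f^i(y))$ has lower limit zero and positive upper limit. The next theorem is \cite[Theorem 1.4]{K1} with no transitivity assumption, and with shadowing required only at chain recurrent points.

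\begin{thm}
If $CR(f)\subset Sh(f)$, then the following are equivalent.
\begin{itemize}
\item[(1)] $f$ is not h-expansive.
\item[(2)] For every $a>0$, there is $r>0$ with $D_{r,a}(f)\ne\emptyset$.
\item[(3)] For every $a>0$, there are $m\ge1$ and a closed $a$-thin set $Y$ with $f^m(Y)\subset Y$ such that $(Y,f^m)$ factors onto the full shift $(\{0,1\}^{\mathbb N},\sigma)$.
\item[(4)] For every $a>0$, there is a scrambled pair $(x,y)$ with $\{x,y\}$ $a$-thin.
\item[(5)] For every $a>0$, there is $r>0$ such that $t_n(f,X,r,a)$ is not bounded by a polynomial in $n$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{K1}, condition (2) is stated for chains with common endpoints. Without chain transitivity, cycles are necessary: the north--south map of the circle has shadowing and is h-expansive, yet satisfies the condition for chains. The identity of an interval shows that some shadowing hypothesis is needed.
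\end{rem}

Bowen proved that an h-expansive map satisfies $h_{\rm top}(f)=h(f,X,r)$ for some $r>0$. We show that this property is also sufficient. Here shadowing can be replaced by the following notion from \cite{BV}.

\begin{defi}
The map $f$ has the {\em gluing orbit property} if for each $\gamma>0$ there is an integer $M\ge0$ as follows. Given $x_1,\dots,x_k\in X$ and $n_1,\dots,n_k\ge1$, there are $y\in X$ and {\em gaps} $g_1,\dots,g_{k-1}\in\{0,\dots,M\}$ with
\[
d_{n_j}(f^{m_j}(y),x_j)\le\gamma\quad(1\le j\le k),\qquad m_1=0,\quad m_{j+1}=m_j+n_j+g_j.
\]
We say that $y$ {\em $\gamma$-glues} the segments $(x_j,n_j)$.
\end{defi}

Maps with specification have this property. So do chain transitive maps with shadowing, because any two points are then joined by a $\delta$-chain of length bounded in terms of $\delta$.

\begin{thm}
If $f$ has the gluing orbit property, then the following are equivalent.
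\begin{itemize}
\item[(1)] $f$ is h-expansive.
\item[(2)] $h(f,X,r)=h_{\rm top}(f)$ for some $r>0$.
\item[(3)] There is $a>0$ such that $\sup_n t_n(f,X,r,a)<\infty$ for all $r>0$.
\end{itemize}
\end{thm}

\begin{rem}
Shadowing alone does not give $(2)\implies(1)$. The pseudo-Anosov map of the sphere discussed in \cite{ACCV2} has shadowing and is not h-expansive. Its disjoint union with a full shift of larger entropy satisfies (2).
\end{rem}

The remaining results concern homeomorphisms. For these we put
\[
\rho(x,y)=\sup_{i\in\mathbb Z}d(f^i(x),f^i(y)),\qquad\Gamma_\epsilon(x)=\{y\colon\rho(x,y)\le\epsilon\}.
\]
A homeomorphism is {\em $N$-expansive} (resp.\ {\em cw-expansive}) if, for some $\epsilon>0$, every $\Gamma_\epsilon(x)$ has at most $N$ points (resp.\ is totally disconnected). {\em Expansive} means $1$-expansive. Bonding maps of inverse limits are always taken to be factor maps, hence surjective.

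\begin{thm}
Let $f$ be a homeomorphism with shadowing and $CR(f)=X$. Then $f$ is h-expansive if and only if it is conjugate to an inverse limit of homeomorphisms $f_k$, $k\ge1$, with finite-to-one bonding maps, where each $f_k$ is $N_k$-expansive for some $N_k$. In this case, $f$ is cw-expansive.
\end{thm}

In particular, $X$ is then finite-dimensional, by a theorem of Kato \cite{Kat}. The closest earlier result is in \cite{K3}, where uniformly rigid subsets of h-expansive systems with shadowing are shown to be zero-dimensional.

Theorem B of \cite{ACCV2} states that a nonwandering surface homeomorphism with shadowing is conjugate to an Anosov diffeomorphism if and only if it is both h-expansive and cw-expansive. By Theorem 1.4, the second condition is redundant.

\begin{cor}
A nonwandering homeomorphism of a closed surface with shadowing is h-expansive if and only if it is conjugate to an Anosov diffeomorphism.
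\end{cor}

\begin{defi}
A {\em $\delta$-limit-pseudo orbit} is a $\delta$-pseudo orbit with $d(f(x_i),x_{i+1})\to0$. A point $z$ {\em $\gamma$-limit shadows} it if $z$ $\gamma$-shadows it and $d(f^i(z),x_i)\to0$. The map $f$ has {\em s-limit shadowing} if, for each $\gamma>0$ and some $\delta>0$, all $\delta$-limit-pseudo orbits are $\gamma$-limit shadowed. This property implies shadowing.
\end{defi}

By a {\em Smale space} we mean an expansive homeomorphism with shadowing. We write $x\sim y$ if $d(f^i(x),f^i(y))\to0$ as $i\to+\infty$. A factor map is {\em s-resolving} if it is injective on each class of $\sim$.

\begin{thm}
For a homeomorphism $f$, the following are equivalent.
\begin{itemize}
\item[(1)] $f$ is chain transitive, is h-expansive, and has s-limit shadowing.
\item[(2)] $f$ is conjugate to an inverse limit of transitive Smale spaces with s-resolving bonding maps.
\end{itemize}
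If these conditions hold and $X$ is locally connected, then $f$ is expansive.
\end{thm}

\begin{rem}
Under the L-shadowing property, an h-expansive chain transitive homeomorphism is expansive \cite[Corollary C]{ACCV1}. Example 4.1 of \cite{K1} shows that s-limit shadowing is not enough for this. By Theorem 1.5, no such example exists on a manifold, or on any locally connected space.
\end{rem}

Smale spaces cannot be used in Theorem 1.4. In Example 6.1 we construct a homeomorphism of a Cantor set which
\begin{itemize}
\item is mixing and has shadowing,
\item is a finite-to-one extension of a full shift, and is h-expansive,
\item is not conjugate to any inverse limit of Smale spaces.
\end{itemize}
Good and Meddaugh \cite{GM} represented zero-dimensional systems with shadowing by Mittag-Leffler inverse systems of shifts of finite type. Peng \cite{Pe} obtained surjective bonding maps after passing to an extension. The example shows that surjective bonding maps cannot be obtained for the system itself.

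We do not settle the following question in dimensions three and higher. Corollary 1.1 answers it for surfaces, and Theorem 1.5 answers it in all dimensions under s-limit shadowing.

\begin{ques}
Is every chain transitive h-expansive homeomorphism of a closed manifold with shadowing expansive?
\end{ques}

Section 2 lists the known results that we use. Theorems 1.1 and 1.2 are proved in Section 3, Theorem 1.3 in Section 4, and Theorem 1.4 in Section 5. Section 6 contains the proof of Theorem 1.5 and the example.

\section{Preliminaries}

If a chain $\alpha$ ends where $\beta$ begins, then $\alpha\beta$ denotes their concatenation. Recall that $f(x)\to x$ for $x\in CR(f)$, that a chain transitive map with shadowing is transitive, and that a homeomorphism with shadowing also shadows two-sided pseudo orbits.

\subsection{\it Two results of Bowen}

These are Theorem 2.4 and Corollary 2.3 of \cite{B1}.

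\begin{lem}
{\rm(1)} If $f$ is h-expansive, then $h_{\rm top}(f)=h(f,X,r)$ for some $r>0$.

{\rm(2)} If $f$ is a homeomorphism and there is $\epsilon>0$ with $h(f,\Gamma_\epsilon(x))=0$ for all $x$, then $f$ is h-expansive.
\end{lem}

\subsection{\it Quotients and Smale spaces}

Let $f$ be a homeomorphism. We give $X^2$ the maximum metric and put $F=f\times f$. A relation $Q\subset X^2$ is {\em invariant} if $F(Q)=Q$. If $Q$ is a closed invariant equivalence relation, then $X/Q$ is compact and metrizable, and $f$ induces a homeomorphism of it. By compactness, the distance between the images of $x_j$ and $y_j$ tends to zero if and only if $d((x_j,y_j),Q)\to0$. If such relations $Q_1\supset Q_2\supset\cdots$ intersect in the diagonal, then $f$ is conjugate to the inverse limit of the systems on $X/Q_k$.

Our Smale spaces coincide with those of Ruelle after a change of metric \cite{O,R}. We need three facts about them.

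\begin{lem}
{\rm(1)} \cite{O,R} An expansive homeomorphism $f$ has shadowing if, for each $\epsilon>0$, there is $\delta>0$ such that $d(x,y)\le\delta$ implies the existence of $z$ with
\[
d(f^{-i}(z),f^{-i}(x))\le\epsilon\quad\text{and}\quad d(f^i(z),f^i(y))\le\epsilon\qquad(i\ge0).
\]

{\rm(2)} \cite{BGO} Every Smale space has s-limit shadowing.

{\rm(3)} \cite[Theorems 2.5.3 and 2.5.8]{Pu} An s-resolving factor map between transitive Smale spaces is finite-to-one, and maps the $\sim$-class of each point onto the $\sim$-class of its image.
\end{lem}

\section{Proofs of Theorems 1.1 and 1.2}

The two lemmas of this section make no use of shadowing.

\begin{lem}
Let $\alpha_j,\beta_j$ be $\delta_j$-chains of equal length with $r\le d(\alpha_j,\beta_j)\le a$. If $\delta_j\to0$ and all four endpoints converge to $p$, then $p\in D_{r,a}(f)$.
\end{lem}

\begin{proof}
For large $j$, the maximum defining $d(\alpha_j,\beta_j)$ is not attained at an endpoint. Replacing the four endpoints by $p$ therefore leaves it unchanged. By continuity of $f$, the results are $\delta_j'$-cycles at $p$ with $\delta_j'\to0$.
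\end{proof}

The next lemma produces cycles without any recurrence assumption.

\begin{lem}
Let $K_j\subset X$, $j\ge1$, be such that none of the sequences $(t_n(f,K_j,r,a))_{n\ge1}$ is bounded by a polynomial. Then there are $u_j\in K_j$ and $k_j\ge0$ such that every accumulation point of $(f^{k_j}(u_j))_{j\ge1}$ lies in $D_{r,a}(f)$.
\end{lem}

\begin{proof}
Fix $j$, and let $\mathcal P$ be a finite partition of $X$ into sets of diameter at most $\min\{r,1/j\}$. For some $n$, there is an $(n,r)$-separated set $E\subset K_j$ of $d_n$-diameter at most $a$ with $|E|>(n^2+1)^{|\mathcal P|}$.

For $u\in E$ and each $P\in\mathcal P$, record the first and the last time $i\in[0,n-1]$ with $f^i(u)\in P$, or the fact that there is none. There are at most $(n^2+1)^{|\mathcal P|}$ records, so two distinct points $u,v\in E$ have the same record. Choose $i<n$ with $d(f^i(u),f^i(v))>r$. Let $P$ be the cell containing $f^i(u)$, and let $k\le i\le l$ be its recorded times. Then
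\[
f^k(u),\ f^k(v),\ f^l(u),\ f^l(v)\in P,
\]
and in particular $k<i<l$. Put $u_j=u$ and $k_j=k$, and apply Lemma 3.1 to the orbit segments of $u$ and $v$ from time $k$ to time $l$.
\end{proof}

For the opposite direction we concatenate cycles, as in \cite[Lemma 3.1]{ACCV1} and \cite{K1}.

\begin{proof}[Proof of Theorem 1.1]
If $A\subset K$ is $a$-thin, then $s_n(f,A,r)\le t_n(f,K,r,a)$. This gives $(1)\implies(2)$.

Assume (2), and apply Lemma 3.2 to the balls $K_j$ of radius $1/j$ about $x$. Along a subsequence, $f^{k_j}(u_j)\to p\in D_{r,a}(f)$, while $u_j\to x$. If $k_j=0$ infinitely often, then $p=x$. Otherwise, the chains $(x,f(u_j),\dots,f^{k_j-1}(u_j),p)$ show that $x\to p$. So (3) holds.

Assume (3), with $p\in C(x)\cap D_{r,a}(f)$. Since $p\to p$, we have $x\to p$. Fix $a<a'<\epsilon$. Given a neighborhood $K$ of $x$, take $0<\gamma<\min\{r/4,(a'-a)/2\}$ such that $K$ contains the closed $\gamma$-ball about $x$. Let $\delta$ correspond to $\gamma$ in the definition of $x\in Sh(f)$. Choose a $\delta$-chain $\beta$ from $x$ to $p$, and $\delta$-cycles $\alpha_0,\alpha_1$ at $p$ of length $m$ with $r\le d(\alpha_0,\alpha_1)\le a$. Let $A$ be the set of points that $\gamma$-shadow one of the pseudo orbits
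\[
\beta\alpha_{s_1}\alpha_{s_2}\alpha_{s_3}\cdots,\qquad s\in\{0,1\}^{\mathbb N}.
\]
Then $A\subset K$, and $A$ is $a'$-thin. Every one of these pseudo orbits is shadowed, and $r-2\gamma>r/2$. Hence $h(f,A,r/2)\ge(\log2)/m$, and (1) holds with $r/2$ and $a'$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
The sets $\Phi_{a/2}(x)$ are $a$-thin, so $(1)\implies(5)$. Lemma 3.2 with $K_j=X$ gives $(5)\implies(2)$.

Assume (2), let $a>0$, and take $p\in D_{r,a/2}(f)$. Then $p\in CR(f)\subset Sh(f)$. Choose $0<\gamma<\min\{r/2,a/4\}$, a corresponding $\delta$ for $p$, and $\delta$-cycles $\alpha_0,\alpha_1$ at $p$ of length $m$ with $r\le d(\alpha_0,\alpha_1)\le a/2$. Let $Y$ be the set of $y$ that $\gamma$-shadow $\alpha_{s_1}\alpha_{s_2}\cdots$ for some $s\in\{0,1\}^{\mathbb N}$. It is closed and $a$-thin, and $f^m(Y)\subset Y$. As $2\gamma<r$, the sequence $s$ is determined by $y$. The map $y\mapsto s$ is onto, has closed graph, and intertwines $f^m$ with $\sigma$. This proves (3).

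If $Y$ is as in (3), then $h(f^m,Y)\ge\log2$ and $Y\subset\Phi_a(y)$ for $y\in Y$. Thus $(3)\implies(1)$. A system of positive entropy has a scrambled pair \cite[Corollary 2.4]{BGKM}, and a scrambled pair for $f^m$ is one for $f$. Thus $(3)\implies(4)$.

Finally, let $(x,y)$ be as in (4). The sequence $(f^i(x),f^i(y))$ accumulates at a point $(p,p)$, and for some $r>0$ its coordinates are at least $r$ apart infinitely often. Lemma 3.1, applied to segments between visits near $(p,p)$, gives $p\in D_{r,a}(f)$. So $(4)\implies(2)$.
\end{proof}

\section{Proof of Theorem 1.3}

Write $h=h_{\rm top}(f)$, $s_n(t)=s_n(f,X,t)$, and $s_0(t)=1$. A maximal $(n,t)$-separated set is $t$-dense for $d_n$. Hence $X$ is covered by $s_n(t)$ sets of $d_n$-diameter at most $2t$. The following bounds are of the kind introduced by Bowen in \cite{B2}.

\begin{lem}
Suppose that $f$ has the gluing orbit property and $h=h(f,X,2b)$ for some $b>0$. Then $h<\infty$, and $s_n(b)\ge e^{nh}$ for all $n$. Moreover, for each $t>0$ there is $C_t\ge1$ with $s_n(t)\le C_te^{nh}$ for all $n$.
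\end{lem}

\begin{proof}
The covering just described gives $s_{kn}(2b)\le s_n(b)^k$, so $h\le\frac1n\log s_n(b)$.

Let $M$ correspond to $\gamma=t/4$, and let $E$ be $(n,t)$-separated. For each element of $E^k$, glue the $k$ segments of length $n$ that it determines. At least $(|E|/(M+1))^k$ elements use the same gaps, and their gluing points are $(k(n+M),t/2)$-separated. Letting $k\to\infty$ gives $|E|\le(M+1)e^{(n+M)h}$.
\end{proof}

The next lemma is the main step. If too many orbit segments stayed close together, then inserting one of them at a recognizable position of a long orbit would violate the upper bound in Lemma 4.1.

\begin{lem}
Under the assumptions of Lemma 4.1, put $a=b/4$. Then $t_n(f,X,r,a)=O(n)$ for every $0<r\le a$.
\end{lem}

\begin{proof}
If $h=0$, this follows from $s_n(r)\le C_r$. Suppose that $h>0$. Let $E$ be a non-empty $(n,r)$-separated set of $d_n$-diameter at most $a$. Fix $x\in E$, and put
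\[
B=\{y\colon d_n(x,y)\le2a\},\qquad C=C_{b/2},\qquad L=\lfloor e^{nh}/(2C^2)\rfloor.
\]
For $m\ge1$, choose an $(m,b)$-separated set $E_m$ with $|E_m|\ge e^{mh}$. Let $G_m$ consist of the $u\in E_m$ such that $f^i(u)\notin B$ for all $0\le i\le m-n$.

The $d_n$-diameter of $B$ is at most $b$. By covering the parts of the orbit before time $i$ and from time $i+n$ on, we see that for each $0\le i\le m-n$,
\[
|\{u\in E_m\colon f^i(u)\in B\}|\le s_i(b/2)\,s_{m-n-i}(b/2)\le C^2e^{(m-n)h}.
\]
Consequently, $|G_m|\ge e^{mh}/2$ for $1\le m\le L$.

Let $M$ correspond to $\gamma=r/4$, and let $I$ be the set of multiples of $n+M$ in $[1,L]$. For each quadruple
\[
m\in I,\qquad u\in G_m,\qquad w\in E,\qquad v\in E_{L+1-m},
\]
choose a point that $\gamma$-glues $(u,m)$, $(w,n)$, and $(v,L+1-m)$. There are at least $|I||E|e^{(L+1)h}/2$ quadruples, and a proportion at least $(M+1)^{-2}$ of them use the same gaps $g_1,g_2$.

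We claim that the gluing points of these quadruples are $(L+1+n+2M,r/2)$-separated. Let $y,y'$ come from distinct quadruples $(m,u,w,v)$ and $(m',u',w',v')$. If $m=m'$, then two corresponding segments are more than $r$ apart, and the claim follows from $r-2\gamma=r/2$. If $m<m'$, then $i=m+g_1$ satisfies $i\le m'-n$. Since $u'\in G_{m'}$, we have
\[
d_n(f^i(y),x)\le a+\gamma,\qquad d_n(f^i(y'),x)>2a-\gamma.
\]
So $d_n(f^i(y),f^i(y'))>a-2\gamma\ge r/2$, which proves the claim.

Lemma 4.1 now yields
\[
|I||E|\le2(M+1)^2C_{r/2}\,e^{(n+2M)h}.
\]
For all large $n$ we have $|I|\ge e^{nh}/(4C^2(n+M))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Lemma 2.1 gives $(1)\implies(2)$. The inequality $s_n(f,\Phi_{a/2}(x),r)\le t_n(f,X,r,a)$ gives $(3)\implies(1)$.

Assume (2), and take $a$ from Lemma 4.2. We show that $t_n(f,X,r,a/2)$ is bounded, where we may suppose that $r\le a/2$. Let $M$ correspond to $\gamma=r/4$. Let $\mathcal P$ be a finite partition of $X$ into sets of diameter at most $a$, and put $H=(M+1)|\mathcal P|^M$.

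Let $E$ be $(n,r)$-separated with $d_n$-diameter at most $a/2$. For each element of $E^k$, glue its $k$ segments of length $n$, and record the gaps together with the cells visited during the gaps. At least $(|E|/H)^k$ elements have the same record. Let $n'\le k(n+M)$ be the total length of their segments and gaps. Their gluing points form an $(n',r/2)$-separated set of $d_{n'}$-diameter at most $a$. By Lemma 4.2, $(|E|/H)^k=O(k)$ as $k\to\infty$. Hence $|E|\le H$, and (3) holds.
\end{proof}

\section{Proof of Theorem 1.4}

In the two lemmas of this section, $f$ is an h-expansive homeomorphism with shadowing and $CR(f)=X$. The first is a uniform version of the absence of ``diamonds'' for finite-to-one codes \cite[Chapter 8]{LM}. Similar endpoint arguments appear in \cite{ACCV2,K1}.

\begin{lem}
There is $e>0$ such that, for each $r>0$, there are $0<\delta(r)\le r$ and $N(r)\ge1$ with the following properties.
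\begin{itemize}
\item[(a)] Let $\alpha,\beta$ be $\delta(r)$-chains of equal length with $d(\alpha,\beta)\le e$. If their first points are within $\delta(r)$ of each other, and so are their last points, then $d(\alpha,\beta)\le r$.
\item[(b)] A family of $\delta(r)$-chains of equal length, any two of which satisfy $r<d(\alpha,\beta)\le e$, has at most $N(r)$ members.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem 1.2, there is $e>0$ with $D_{r,e}(f)=\emptyset$ for all $r>0$.

If there is a $\delta$-chain from $x$ to $y$, then there is a $2\delta$-chain from $y$ to $x$. It suffices to check this when $d(f(x),y)\le\delta$. In that case, replace the last point of a $\delta$-cycle at $y$ by $f(x)$, and then use $f(x)\to x$.

Suppose that (a) fails for some $r$ and every choice of $\delta(r)$. We obtain pairs of $\delta_j$-chains with $\delta_j\to0$, with $r<d(\alpha_j,\beta_j)\le e$, and with corresponding endpoints within $\delta_j$. Replace the endpoints of $\beta_j$ by those of $\alpha_j$, and append to both chains a common return chain. Along a subsequence, Lemma 3.1 gives a point of $D_{r,e}(f)$, a contradiction.

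For (b), partition $X$ into $k$ sets of diameter at most $\delta(r)$. By (a), two members of the family cannot both start in the same set and end in the same set. So $N(r)=k^2$ works.
\end{proof}

Put $R_t=\{(x,y)\colon\rho(x,y)\le t\}$, a closed invariant relation. Applying (b) to long orbit segments gives
\begin{equation}\label{count}
|A|\le N(r)\quad\text{whenever $r<\rho(x,y)\le e$ for all distinct $x,y\in A$}.
\end{equation}
The next proof moves from one orbit to another and back again. This device was used for pairwise recurrent sets in \cite[Lemma 2.3]{K3}.

\begin{lem}
Let $0<r\le e/2$ and $\eta>0$. Let $T$ be a closed symmetric invariant relation with $R_\eta\subset T\subset R_{\delta(r)}$. Then the equivalence relation $Q$ generated by $T$ is closed and invariant, and $Q\subset R_r$. Each $\Gamma_{e/2}(x)$ meets at most $N(\eta)$ classes of $Q$.
\end{lem}

\begin{proof}
Let $(x_j,x_{j+1})\in T$ for $0\le j<k$. We show by induction on $k$ that $\rho(x_0,x_k)\le r$. By the inductive hypothesis, $\rho(x_0,x_j)\le r+\delta(r)\le e$ for all $j\le k$. For $n\in\mathbb Z$, the sequences
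\[
\bigl(f^{n+i}(x_0)\bigr)_{i=-k}^k\quad\text{and}\quad\bigl(f^{n+i}(x_{k-|i|})\bigr)_{i=-k}^k
\]
are $\delta(r)$-chains with the same endpoints, at distance at most $e$. Lemma 5.1(a) gives $d(f^n(x_0),f^n(x_k))\le r$. Thus $Q\subset R_r$.

If $x_0,\dots,x_k$ is a shortest $T$-path between its endpoints, then any two of $x_0,x_2,x_4,\dots$ satisfy $\eta<\rho\le r$. By \eqref{count}, $k<2N(\eta)$. Hence $Q$ is the $2N(\eta)$-fold composition of $T$, and is closed by compactness. Points in different classes satisfy $\rho>\eta$, so the last assertion also follows from \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Let $f$ be h-expansive. Choose $0<r_k\le e/4$ tending to zero, and a decreasing sequence $0<\eta_k\le\delta(r_k)$. Let $Q_k$ be the equivalence relation generated by $R_{\eta_k}$, and let $q_k\colon X\to X_k=X/Q_k$ be the quotient map. By Lemma 5.2, $Q_k$ is closed and contained in $R_{r_k}$. So $f$ is conjugate to the inverse limit of the induced homeomorphisms $f_k$.

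Each class of $Q_k$ lies in some $\Gamma_{e/2}(x)$, and therefore contains at most $N(\eta_{k+1})$ classes of $Q_{k+1}$. Thus the bonding maps are finite-to-one. Since $Q_k\subset R_{e/4}$, there is $c_k>0$ such that $d(x,y)\le e/2$ whenever $q_k(x)$ and $q_k(y)$ are within $c_k$. It follows that
\[
\Gamma_{c_k}(q_k(x))\subset q_k(\Gamma_{e/2}(x)),
\]
and $f_k$ is $N(\eta_k)$-expansive. Finally, for every $k$, the set $\Gamma_{e/2}(x)$ is covered by finitely many disjoint closed sets of diameter at most $r_k$. So it is totally disconnected.

Conversely, let $f$ be such an inverse limit, with projections $q_k$. Since $f_1$ is $N_1$-expansive, there is $a>0$ such that $q_1(\Gamma_a(x))$ is finite for all $x$. Then $q_k(\Gamma_a(x))$ is finite for all $k$. Given $r>0$, choose $k$ so that the fibers of $q_k$ have diameter at most $r$. As $f$ maps fibers to fibers, $s_n(f,\Gamma_a(x),r)\le|q_k(\Gamma_a(x))|$ for all $n$. By Lemma 2.1, $f$ is h-expansive. This direction uses neither shadowing nor chain recurrence.
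\end{proof}

\section{Proof of Theorem 1.5 and an example}

In Lemmas 6.1--6.5, $f$ satisfies condition (1) of Theorem 1.5, and $e$, $\delta(r)$, $N(r)$ are taken from Lemma 5.1. The first lemma adapts the ``magic word'' argument of symbolic dynamics (see \cite[Chapter 9]{LM}).

\begin{lem}
For $r>0$ and $0<\eta\le\delta(r)$, there is an $\eta$-chain $\omega$, of some length $l$, with the following property. Let $\alpha=(x_i)_{i=0}^n$ and $\beta=(y_i)_{i=0}^n$ be $\eta$-chains with $n>l$, $x_n=y_n$, and $d(\alpha,\beta)\le e/2$. If $\alpha$ begins with $\omega$, then $d(x_i,y_i)\le r$ for $l\le i\le n$.
\end{lem}

\begin{proof}
Consider families $(\omega_1,\dots,\omega_k)$ of $\eta$-chains with a common length and a common last point, such that $d(\omega_1,\omega_j)\le e/2$ for all $j$ and $d(\omega_i,\omega_j)>r$ for $i\ne j$. By Lemma 5.1(b), $k\le N(r)$. Take a family with $k$ as large as possible, and put $\omega=\omega_1$. If the conclusion failed for $\alpha=\omega\tau$ and $\beta$, then $(\omega_1\tau,\dots,\omega_k\tau,\beta)$ would be a larger family.
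\end{proof}

Fix $0<c\le e/4$ such that every $2c$-limit-pseudo orbit is $e/4$-limit shadowed. We now show that Lemma 5.1(a) remains true, after a bounded delay, with no condition on the first points.

\begin{lem}
For each $r>0$, there are $\eta>0$ and $L\ge1$ with the following property. If $\alpha=(x_i)_{i=0}^n$ and $\beta=(y_i)_{i=0}^n$ are $\eta$-chains with $d(\alpha,\beta)\le c$ and $d(x_n,y_n)\le\eta$, then $d(x_i,y_i)\le r$ for $L\le i\le n$.
\end{lem}

\begin{proof}
Suppose that this fails for $r$. Take counterexamples with $\eta=1/j$ and $L=j$, and let $(p,q)$ be an accumulation point of the pairs $(x_i,y_i)$ at which they fail. Then
\[
d(p,q)\ge r,\qquad d(f^{-i}(p),f^{-i}(q))\le c\quad(i\ge0).
\]
Now put $\eta=\min\{c,\delta(r/2)\}$. Modifying the endpoints of the final parts of a counterexample with large $j$, we obtain $\eta$-chains $\tau,\tau'$ of equal length, from $p$ and $q$ respectively to a common point, with $d(\tau,\tau')\le c$.

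Let $\Lambda$ be the set of accumulation points of $F^{-i}(p,q)$ as $i\to\infty$. It is invariant, and each of its pairs is at distance at most $c$. Pick $(p',q')\in\Lambda$. Take $\omega$ from Lemma 6.1 for $r/2$ and $\eta$. By chain transitivity, extend it to an $\eta$-chain $(a_i)_{i=0}^m$ with $a_m=p'$. The sequence
\[
(a_0,\dots,a_{m-1},q',f(q'),f^2(q'),\dots)
\]
is a $2c$-limit-pseudo orbit, so some $z$ $e/4$-limit shadows it. Choose $k\ge1$ with $d(f^{m+k}(z),f^k(q'))\le\eta/2$. Then choose $n\ge1$ such that $F^{-n}(p,q)$ is within $\eta/2$ of $F^k(p',q')$. The sequences
\begin{align*}
\alpha&=(a_0,\dots,a_{m-1},p',\dots,f^{k-1}(p'),f^{-n}(p),\dots,p)\,\tau,\\
\beta&=(z,f(z),\dots,f^{m+k-1}(z),f^{-n}(q),\dots,q)\,\tau'
\end{align*}
are $\eta$-chains with the same length and last point, and $d(\alpha,\beta)\le e/4+c\le e/2$. Since $\alpha$ begins with $\omega$, Lemma 6.1 gives $d(p,q)\le r/2$, a contradiction.
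\end{proof}

Applied to true orbits, Lemma 6.2 gives a uniform rate of convergence:
\begin{itemize}
\item[(U)] For each $r>0$, there is $L$ such that $d(f^i(u),f^i(v))\le r$ whenever $i\ge L$, $u\sim v$, and $\{u,v\}$ is $c$-thin.
\end{itemize}
In particular, $u\sim v$ and $\rho(u,v)\le c$ imply $u=v$, as we see by applying (U) to $F^{-L}(u,v)$.

Call $z$ a {\em $\theta$-bracket} of $(x,y)$ if $z\sim y$ and
\[
d(f^{-i}(z),f^{-i}(x))\le\theta,\qquad d(f^i(z),f^i(y))\le\theta\qquad(i\ge0).
\]
By the last observation, a pair has at most one $c/2$-bracket. We denote it by $[x,y]$. Note that $[x,y]=y$ if $\rho(x,y)\le c/2$.

\begin{lem}
For $0<\theta\le c/2$, there is $0<b(\theta)\le\theta/2$ such that every pair with $d(x,y)\le b(\theta)$ has a $\theta$-bracket. The map $(x,y)\mapsto[x,y]$ is continuous on its domain.
\end{lem}

\begin{proof}
Choose $b=b(\theta)\le\theta/2$ such that $b$-limit-pseudo orbits are $\theta/2$-limit shadowed. For $d(x,y)\le b$ and $n\ge1$, let $f^{-n}(z_n)$ be a point that $\theta/2$-limit shadows
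\[
(f^{-n}(x),\dots,f^{-1}(x),y,f(y),\dots).
\]
By (U), every accumulation point $z$ of $(z_n)$ satisfies $z\sim y$, and so is a $\theta$-bracket. Again by (U), the graph of $[\cdot,\cdot]$ is closed in $X^3$. This gives continuity.
\end{proof}

The next two lemmas construct Smale space factors with small fibers.

\begin{lem}
Let $0<r\le b(c/4)/2$. There are $\eta>0$ and a closed invariant equivalence relation $Q$ with $R_\eta\subset Q\subset R_r$ and the following property:
\begin{itemize}
\item[(P)] if $(u,v)\in Q$, $x\sim u$, $y\sim v$, and $\rho(x,y)\le c/2$, then $(x,y)\in Q$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $r\le c/16$. Apply Lemma 6.2 with $\delta(r)$ in place of $r$ to get $\eta\le\delta(r)$ and $L$. Let $A$ be the set of pairs of first points of $\eta$-chains $\alpha,\beta$ of equal length such that $d(\alpha,\beta)\le c$ and the last points are within $\eta$. Put
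\[
T=\{(x,y)\in R_c\colon F^n(x,y)\in\overline A\text{ for all }n\in\mathbb Z\}.
\]
This relation is closed, symmetric, and invariant, and it contains $R_\eta$.

Let $(x,y)\in T$. Follow the orbit from $F^{-L}(x,y)$ to $(x,y)$, jump to a point of $A$ within $\eta$ of $F(x,y)$, and continue along the chains associated with that point. Lemma 6.2 gives $d(x,y)\le\delta(r)$. By invariance, $T\subset R_{\delta(r)}$. By Lemma 5.2, the equivalence relation $Q$ generated by $T$ is closed and contained in $R_r$.

We observe that
\begin{equation}\label{sat}
(u,v)\in T,\quad x\sim u,\quad y\sim v,\quad\rho(x,y)\le c\quad\Longrightarrow\quad(x,y)\in T.
\end{equation}
Indeed, starting at any $F^n(x,y)$, we can follow the orbit until it is within $\eta/2$ of $\overline A$, and then jump into $A$. Hence $F^n(x,y)\in A$.

To prove (P), take a $T$-path $u=u_0,\dots,u_k=v$ with $k\ge1$. After applying a power of $f$ to all the points, we may assume that $\{x,u\}$ is $r$-thin. Each $\{x,u_j\}$ is then $2r$-thin, so $(x,u_j)$ has a $c/4$-bracket. Put $x_0=x$, $x_k=y$, and $x_j=[x,u_j]$ for $0<j<k$. For all $j$, we have $x_j\sim u_j$, and $\rho(x,x_j)\le c/2$ because $c/4+2r\le c/2$. By \eqref{sat}, $x_0,\dots,x_k$ is a $T$-path.
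\end{proof}

\begin{lem}
Let $Q$ be as in Lemma 6.4, with quotient map $q$. Then $X/Q$ is a Smale space. Moreover, $\rho(x,y)\le c/4$ and $q(x)\sim q(y)$ imply $q(x)=q(y)$.
\end{lem}

\begin{proof}
We first establish the following statement for $0<\theta\le c/8$.
\begin{itemize}
\item[(S)] If $d(f^{-i}(x),f^{-i}(y))\le c/4$ for all $i\ge0$ and $d((x,y),Q)\le b(\theta)$, then there is $(x',y')\in Q$ such that $F^{-i}(x',y')$ is within $\theta$ of $F^{-i}(x,y)$ for all $i\ge0$.
\end{itemize}
Take $(u,v)\in Q$ within $b(\theta)$ of $(x,y)$, and put $x'=[x,u]$ and $y'=[y,v]$. These are $\theta$-brackets, so $\rho(x',y')\le c/4+2\theta\le c/2$. By (P), $(x',y')\in Q$. This proves (S).

Now let $\theta=\min\{\eta,c/8\}$. Suppose that $\rho(x,y)\le c/4$, and that $d(F^n(x,y),Q)\le b(\theta)$ for arbitrarily large $n$. Apply (S) to these pairs $F^n(x,y)$, pull back by $F^{-n}$, and pass to a limit. We obtain $(x',y')\in Q$ with $\rho(x,x')\le\eta$ and $\rho(y,y')\le\eta$. As $R_\eta\subset Q$, it follows that $(x,y)\in Q$.

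This proves the last assertion of the lemma. It also proves expansiveness. Indeed, if the full orbits of $q(x)$ and $q(y)$ are sufficiently close, then $d(F^n(x,y),Q)\le b(\theta)$ for all $n$, and hence $\rho(x,y)\le r+2b(\theta)\le c/4$.

It remains to verify the condition of Lemma 2.2(1) on $X/Q$. Suppose that it fails for some $\epsilon$, along pairs $(q(x_j),q(y_j))$ whose distances tend to zero. We may assume that $(x_j,y_j)\to(x,y)\in Q$. Since $d(x,y)\le r<b(c/4)$, for large $j$ the point $z_j=[x_j,y_j]$ exists and is a $c/4$-bracket. By continuity, $z_j\to[x,y]=y$. Thus $d(z_j,y_j)\to0$, and (U) gives
\[
\sup_{i\ge0}d(f^i(z_j),f^i(y_j))\to0.
\]
Also $(x_j,z_j)\to(x,y)\in Q$, so (S) gives
\[
\sup_{i\ge0}d(F^{-i}(x_j,z_j),Q)\to0.
\]
For large $j$, the point $q(z_j)$ therefore meets the requirement of Lemma 2.2(1), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
Assume (1). Apply Lemma 6.4 repeatedly to obtain relations $R_{\eta_k}\subset Q_k\subset R_{r_k}$, with $r_k\to0$ and $r_{k+1}\le\eta_k$. They decrease to the diagonal, so $f$ is conjugate to the inverse limit of the Smale spaces $X/Q_k$. These are transitive, being factors of $f$. Let $q_k$ be the quotient maps. If $q_{k+1}(x)\sim q_{k+1}(y)$ and $q_k(x)=q_k(y)$, then $\rho(x,y)\le c/4$, and Lemma 6.5 gives $q_{k+1}(x)=q_{k+1}(y)$. So the bonding maps are s-resolving.

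Assume (2), with bonding maps $\pi_k\colon X_{k+1}\to X_k$ and projections $q_k$. An inverse limit of transitive systems is transitive. By Lemma 2.2(3) and the last part of the proof of Theorem 1.4, $f$ is h-expansive. We check s-limit shadowing by lifting, as was done for a special case in \cite[Lemma 4.3]{K1}.

Given $\gamma>0$, choose $k$ and $\gamma'>0$ such that $d(x,y)\le\gamma$ whenever $q_k(x)$ and $q_k(y)$ are within $\gamma'$. Let $\xi$ be a $\delta$-limit-pseudo orbit of $f$. If $\delta$ is small, then by Lemma 2.2(2), some $z_k$ $\gamma'$-limit shadows $q_k(\xi)$. Suppose that the orbit of $z_j$ is asymptotic to $q_j(\xi)$, where $j\ge k$. Applying Lemma 2.2(2) to a tail of $q_{j+1}(\xi)$, we find $w\in X_{j+1}$ whose orbit is asymptotic to $q_{j+1}(\xi)$. Then $\pi_j(w)\sim z_j$, so Lemma 2.2(3) gives $z_{j+1}\sim w$ with $\pi_j(z_{j+1})=z_j$. The point of $X$ determined by $(z_j)_{j\ge k}$ $\gamma$-limit shadows $\xi$. Thus (1) holds.

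Finally, assume (1) and let $X$ be locally connected. Choose $0<t\le c/2$ such that any two points within distance $t$ lie in a continuum of diameter at most $b(c/2)$. Let $\rho(x,y)\le t$. For $n\ge1$, take such a continuum $J_n$ containing $f^n(x)$ and $f^n(y)$, and put
\[
Z_n=f^{-n}\bigl(\{[f^n(x),w]\colon w\in J_n\}\bigr).
\]
By Lemma 6.3, $Z_n$ is a continuum. It contains $x$ and $y$, and each $z\in Z_n$ satisfies $d(f^i(z),f^i(x))\le c/2$ for all $i\le n$. An accumulation point of $(Z_n)$ in the Hausdorff metric is therefore a continuum in $\Gamma_{c/2}(x)$ containing $x$ and $y$. We showed in the proof of Theorem 1.4 that $\Gamma_{e/2}(x)$ is totally disconnected. Hence $x=y$, and $f$ is expansive.
\end{proof}

We end with the example announced in Section 1. It is built so that an identification at level $n+1$ in a Smale space factor forces an identification at level $n$.

\begin{ex}
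Let $\Sigma=\{o,0,1\}^{\mathbb Z}$, and call $0$ and $1$ {\em digits}. For $x\in\Sigma$ and $n\ge1$, an {\em $n$-block} is an occurrence of $o^n$ with a digit on each side. Two blocks are {\em adjacent} if exactly one symbol lies between them. An {\em $n$-run} is a maximal sequence, finite or infinite, of successively adjacent $n$-blocks.

If an $n$-run $J$ has a last block, let $\beta(J)$ be the digit following it. If that digit is immediately followed by an $(n+1)$-run $J'$, we write $J\triangleright J'$ and call $J'$ {\em linked}.

Let $\Sigma_0$ be the set of sequences with only finitely many symbols other than $0$. For a run $J$ of $x\in\Sigma_0$, put $\beta'(J)=\beta(J')$ if $J\triangleright J'$, and $\beta'(J)=\beta(J)$ if there is no such $J'$. The {\em label} of $J$ is the word $\beta(J)\beta'(J)$, with one exception: if the two digits differ and $J$ is not linked, then the label is $*$. Let $\lambda_n(x)$ be the sequence that carries, at the first position of each $n$-block, the label of its run, and is blank elsewhere. Put
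\[
\hat x=(x,\lambda_1(x),\lambda_2(x),\dots).
\]
Let $X$ be the closure of $\{\hat x\colon x\in\Sigma_0\}$ in the product topology, $f$ the shift on $X$, and $\pi\colon X\to\Sigma$ the projection to the first row. Placing the supports of two elements of $\Sigma_0$ far apart shows that $f$ is mixing. In particular, $X$ is a Cantor set.

Each $\hat x$ satisfies the following rules.
\begin{itemize}
\item[(A$_n$)] The row $\lambda_n$ has labels exactly at the first positions of $n$-blocks, and adjacent $n$-blocks have the same label. A linked $n$-run is not labeled $*$. An $n$-run that has a first block and is not linked is not labeled $01$ or $10$. If an $n$-run $J$ has a last block, its label is $*$ or begins with $\beta(J)$.
\item[(B$_n$)] Let $J$ be an $n$-run with a last block. Let $\beta'$ be the first digit of the label of $J'$ if $J\triangleright J'$, and let $\beta'=\beta(J)$ otherwise. Then either $J$ is labeled $\beta(J)\beta'$, or $\beta'\ne\beta(J)$ and $J$ is labeled $*$.
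\end{itemize}
These rules involve only the first row, $\lambda_n$, and $\lambda_{n+1}$, and can be checked in windows whose length depends only on $n$. So they hold at every point of $X$. The rules (A$_n$), (B$_n$), and (A$_{n+1}$) determine the label of a finite $n$-run from the first row and the labels of the infinite runs. There are at most two infinite runs and five labels, so $\pi$ is at most $25$-to-one. Therefore $f$ is $25$-expansive, and it is h-expansive by Lemma 2.1.

We show that $f$ has shadowing. By compactness, it suffices to shadow finite chains. Fix $m\ge1$. By chain transitivity, a $\delta$-chain extends to a two-sided $\delta$-pseudo orbit $(p_i)$ that equals the fixed point $\widehat{0^\infty}$ for large $|i|$. Form an array whose $i$th column is the zeroth column of $p_i$. Its first row $x$ belongs to $\Sigma_0$. If $\delta$ is small, then in the rows up to $\lambda_{m+1}$, the array agrees around position $i$ with $p_i$, on a window of any prescribed length. It therefore satisfies (A$_n$) for $n\le m+1$ and (B$_n$) for $n\le m$. All its runs are finite, so it agrees with $\hat x$ in the rows up to $\lambda_m$. Taking $m$ and the window large, we see that $\hat x$ shadows the chain as closely as required.

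Next we describe some points of $X$. For $n,k,j\ge1$ and digits $s,t$, consider
\[
x=\cdots000\,(o^n0)^{2k}\,o^ns\,(o^{n+1}0)^j\,o^{n+1}t\,000\cdots,
\]
with the middle $n$-block starting at position $0$. Its $(n+1)$-run is labeled $tt$. Its $n$-run is labeled $ss$ if $t=s$, and $*$ otherwise. Let $u^{n,k}_{st}\in X$ be the limit of $\hat x$ as $j\to\infty$. For $\ell\in\{00,11,*\}$, let $p_n^\ell$ be the periodic array whose first row repeats $o^n0$, with a block starting at position $0$ and all blocks labeled $\ell$. As $k\to\infty$,
\begin{equation}\label{lim}
u^{n,k}_{st}\to p_n^{ss}\ \text{ if $t=s$},\qquad u^{n,k}_{st}\to p_n^{*}\ \text{ if $t\ne s$}.
\end{equation}
In particular, these periodic arrays lie in $X$.

Suppose that $f$ is conjugate to an inverse limit of Smale spaces. Far enough along the sequence, we find a factor map $\phi$ onto a transitive Smale space $(Y,g)$ whose fibers are so small that $\phi(p_1^{00})\ne\phi(p_1^{11})$, and the zeroth symbol of the first row is constant on each fiber. Then $\pi=\psi\circ\phi$ for a finite-to-one factor map $\psi\colon Y\to\Sigma$.

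We claim that two points $y,y'\in Y$ with $\psi(y)=\psi(y')$ that are asymptotic in both time directions must coincide. Otherwise, take $0<\gamma<d(y,y')/2$ so small that points within $\gamma$ have $\psi$-images with the same zeroth symbol. Let $\delta$ correspond to $\gamma$ by shadowing. For large $L$,
\[
\alpha_0=(g^{-L}(y),\dots,g^L(y)),\qquad\alpha_1=(g^{-L}(y),g^{-L+1}(y'),\dots,g^{L-1}(y'),g^L(y))
\]
are $\delta$-chains. Let $\tau$ be a $\delta$-chain from $g^L(y)$ to $g^{-L}(y)$. The two-sided concatenations of $\alpha_0\tau$ and $\alpha_1\tau$ are $\gamma$-shadowed by infinitely many distinct points, all with the same $\psi$-image. This contradiction proves the claim.

The points $p_n^{00}$ and $p_n^{11}$ differ only in the row $\lambda_n$, so $\rho(p_n^{00},p_n^{11})\to0$. As $g$ is expansive, $\phi(p_n^{00})=\phi(p_n^{11})$ for all large $n$. Suppose that this equality holds for $n+1$. The points $u^{n,k}_{s0}$ and $u^{n,k}_{s1}$ have the same first row and are backward asymptotic. They are forward asymptotic to $f^l(p_{n+1}^{00})$ and $f^l(p_{n+1}^{11})$ respectively, with the same $l$. By the claim, they have the same image under $\phi$. Letting $k\to\infty$ in \eqref{lim}, for $s=0$ and for $s=1$, we obtain
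\[
\phi(p_n^{00})=\phi(p_n^*)=\phi(p_n^{11}).
\]
By downward induction, $\phi(p_1^{00})=\phi(p_1^{11})$, contrary to the choice of $\phi$. So $f$ is not conjugate to an inverse limit of Smale spaces. Passing to natural extensions shows that it is not an inverse limit of one-sided shifts of finite type with surjective bonding maps either.
\end{ex}

\end{document}
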